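\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\breve{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\Nout}{N_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Oracle Inequality for\\ Hierarchical Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interaction models that obey a hierarchy can be fitted by combining an $\ell_1$
penalty, a group penalty and a symmetry constraint. She, Wang and Jiang
established an oracle inequality and a model size bound for this estimator by
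controlling the noise uniformly over all supports. This note gives a short proof
that needs no such control. By Stein's identity, the mean of the stochastic term
is at most the noise variance times the expected model size, and deleting one
term at a time from the fitted model bounds that size by a small multiple of the
risk. The argument covers the narrowest restricted eigenvalue cone, has explicit
constants, and gives the approximation error a factor that tends to one. The
original statement needs three qualifications, each implicit in its proof. We
make them explicit and show by counterexamples that none can be omitted.
\end{abstract}

\section{Introduction}

In a regression model with two-way interactions, one often wants an interaction
to be selected only together with its main effects. Given predictors
$X=[x_1,\ldots,x_p]\in\R^{n\times p}$ with $p\ge2$, we consider the model
\begin{equation}\label{model}
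y=\mu+\eps,\qquad
\mu=\sum_{j} b_j^*x_j+\sum_{j,k}\phi^*_{jk}\,x_j\odot x_k,\qquad
\eps\sim N(0,\sigma^2I),
\end{equation}
where $\odot$ is the entrywise product. \citet{SWJ}, hereafter SWJ, proposed for
it a convex method called group regularized estimation under structural hierarchy
(\textbf{GRESH}). Their main result, Theorem~2 of SWJ, shows that GRESH attains
the prediction rate of the LASSO and selects a model of controlled size, although
its groups overlap and have $p+1$ members each.

The difficulty is the stochastic term. SWJ project the noise onto a span that
depends on the estimate. They bound the projection simultaneously for all
supports, by $\chi^2$ tail bounds, a count of sparsity patterns and a second
union bound over model sizes. They then control the size of the fitted model
through KKT equations with Lagrange multipliers. A shorter route is to use
H\"older's inequality and the fact that the penalty dominates the $\ell_1$ norm,
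as \citet{ZL} do for $\ell_1$ error bounds. But H\"older's inequality widens the
cone on which a restricted eigenvalue is needed (their cone constant is $7$),
whereas SWJ allow the cone constant $1$. For the ordinary LASSO, \citet{vdG}
reaches that constant through a comparison with the noiseless solution and a
projection onto an enlargement of its support.

We take expectations at the outset. Write $R$ for the prediction risk, $\hat\mu$
for the fitted values, $\hat J$ for the fitted model size, $B$ for the oracle
bound, and $\lambda_-$ for the smaller regularization parameter. The proof
consists of three inequalities,
\[
R\le B+2\,\E\langle\eps,\hat\mu\rangle,\qquad
\E\langle\eps,\hat\mu\rangle\le\sigma^2\,\E\hat J,\qquad
\E\hat J\le \frac{8R}{\lambda_-^2}+\frac1{\log(ep)},
\]
each obtained in a few lines from the same optimality condition. It involves no
supremum of a random process, count of supports, multiplier, auxiliary estimator
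or exceptional event.

The ingredients have precedents. The first inequality is the convexity argument
for sharp oracle inequalities of \citet{KLT}. The second says that the degrees of
freedom do not exceed the model size; see \citet{ZHT} and \citet{TT} for the
LASSO and \citet{BTT} for its hierarchical version. We need no formula for the
degrees of freedom, only a rank bound. The third adapts the counting argument of
\citet{BRT}, and the idea of feeding a size bound back into the risk is SWJ's.
Stein's identity was used to bound risks in shape-restricted regression by
\citet{MW}. The work closest in technique is \citet{BZ}, who use it to bound the
expected size of the LASSO model. Our contribution is to combine these ideas into
a short proof for GRESH.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:gresh} defines the
estimator. Section~\ref{sec:oracle} states the theorem and relates it to that of
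SWJ. The complete proof is Appendix~\ref{app:proof}. Appendix~\ref{app:counter}
holds the counterexamples and is not used in the proof.

\section{Notation}\label{sec:notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of
a matrix, and $\|\cdot\|_1$ for the entrywise $\ell_1$ norm. The coefficients
$b\in\R^p$ and $\Phi=(\phi_{jk})\in\R^{p\times p}$ are stacked as
$\Omega=[b,\Phi^\top]^\top$. Thus the $j$th column $\Omega_j$ consists of $b_j$
and the $j$th column of $\Phi$. The $\Phi$-block of a matrix $\Delta$ of this
shape is $\Delta_\Phi$, and $V$ is the linear space of those $\Omega$ whose
$\Phi$-block is symmetric. Put
\[
\cJ_e=\{(j,k):\phi_{jk}\ne0\},\qquad \cJ_G=\{j:\Omega_j\neq0\},\qquad
J=J_e+J_G=|\cJ_e|+|\cJ_G|.
\]
The same quantities for the estimate carry hats. Note that $\Omega$ has at most
$J$ nonzero entries.

Let $\bX\ne 0$ be the matrix whose $d=p(p+1)$ columns are the $x_j$ and the
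$x_j\odot x_k$. Identifying $\Omega$ with its vectorization, we have
$\mu=\bX\Omega^*$. Finally, set
\[
M(\Delta)=\|\bX\Delta\|^2,\qquad \rho=\|\bX\|,\qquad L=\log(ep).
\]
As in SWJ, $\lesssim$ hides a constant factor.

\section{The GRESH estimator}\label{sec:gresh}

The \textbf{Type-A} estimator $\hat\Omega$ is any (measurably chosen) solution of
\begin{equation}\label{gresh}
\min_{\Omega\in V}\ \frac12\|y-\bX\Omega\|^2+\rho P(\Omega),\qquad
P(\Omega)=\lambda_1\|\Phi\|_1+\lambda_2\sum_{j=1}^p\|\Omega_j\|,
\end{equation}
where $\lambda_i=A_i\sigma\sqrt L$ for constants $A_1,A_2>0$. We write
$A_-=A_1\wedge A_2$, $A_+=A_1\vee A_2$ and $\lambda_\pm=A_\pm\sigma\sqrt L$. The
\textbf{Type-B} estimator solves the same problem after every column of $\bX$ has
been scaled to unit length.

\section{Non-asymptotic analysis}\label{sec:oracle}

Given $\cJ_e$ and $\cJ_G$, define
\[
\Nin(\Delta)=\|(\Delta_\Phi)_{\cJ_e}\|_1+\sum_{j\in\cJ_G}\|\Delta_j\|,\qquad
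\Nout(\Delta)=\|(\Delta_\Phi)_{\cJ_e^c}\|_1+\sum_{j\notin\cJ_G}\|\Delta_j\|.
\]
The following restricted eigenvalue condition is that of SWJ.

\medskip
\noindent{\sc Assumption $\cA(\cJ_e,\cJ_G,\vartheta,\kappa)$.} Every
$\Delta\in V$ in the cone $\Nout(\Delta)\le(1+\vartheta)\Nin(\Delta)$ satisfies
\[
\kappa\rho^2\Big(\|(\Delta_\Phi)_{\cJ_e}\|^2+\sum_{j\in\cJ_G}\|\Delta_j\|^2\Big)
\le\|\bX\Delta\|^2,
\]
where $(\Delta_\Phi)_{\cJ_e}$ is regarded as a vector.

\begin{theorem}\label{thm}
Let $\Omega\in V$ be any reference signal, with supports $\cJ_e,\cJ_G$. Suppose
that $\cA(\cJ_e,\cJ_G,\vartheta,\kappa)$ holds for some $\kappa>0$ and
$\vartheta\ge0$, and that $A_-\ge6$ and $A_+\le(1+\vartheta)A_-$. Then
\begin{align}
\E M(\hat\Omega-\Omega^*)&\le\Big(1+\frac1L\Big)
\Big\{M(\Omega-\Omega^*)+\frac{A_+^2}{\kappa}\,\sigma^2(J_e+J_G)L\Big\}
+\frac{4\sigma^2}{L},\label{risk}\\
\E\hat J_e+\E\hat J_G&\le\frac{M(\Omega-\Omega^*)+2\sigma^2}{\sigma^2L}
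+\frac{16A_+^2}{A_-^2}\,\frac{J_e+J_G}{\kappa}.\label{size}
\end{align}
\end{theorem}

\noindent\textbf{Remark 1.} The conclusions of Theorem~2 in SWJ are
\begin{align}
\E M(\hat\Omega-\Omega^*)&\lesssim M(\Omega-\Omega^*)
+(1\vee\kappa^{-1})\sigma^2J\log p+\sigma^2,\label{swj1}\\
\E\hat J&\lesssim\{M(\Omega-\Omega^*)+\sigma^2\}/(\sigma^2L)+J.\label{swj2}
\end{align}
Since $1\le L\le3\log p$, they follow from \eqref{risk} and \eqref{size}, with
the constant in \eqref{swj2} depending on $\kappa$. As in SWJ, the value
$\vartheta=0$ is allowed, $\|\bX\|$ is unrestricted, and neither $\Omega$ nor
$\Omega^*$ has to be hierarchical. In addition, the threshold for $A_1,A_2$ is
the absolute number $6$, and the leading constant in \eqref{risk} tends to $1$ as
$p$ grows.

\medskip
\noindent\textbf{Remark 2.} Theorem~\ref{thm} differs from the printed statement
of SWJ in three respects, and in each it follows their proof. First, that proof
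replaces $A_1$ and $A_2$ by one common constant; we allow any ratio up to
$1+\vartheta$. Second, it takes the reference $\Phi$ to be symmetric. A general
$\Phi$ is covered by applying Theorem~\ref{thm} to $(\Phi+\Phi^\top)/2$, which
leaves $M(\Omega-\Omega^*)$ unchanged and at most triples $J$; the assumption
then refers to the symmetrized supports. Third, it derives \eqref{swj2} from the
risk bound, which involves $\kappa$. Without these qualifications the statement
is false.

\begin{proposition}\label{prop}
However large the constants $A_1,A_2$ are, the following hold.
\begin{itemize}
\item[(a)] Inequality \eqref{swj1} fails if $A_1/A_2>1+2\vartheta$. For
$\vartheta=0$ it fails whenever $A_1\neq A_2$.
\item[(b)] For $A_1=A_2$ and $\vartheta=0$, inequality \eqref{swj1} fails if
$\cA$ is imposed only on the supports of a nonsymmetric reference.
\item[(c)] For $A_1=A_2$, inequality \eqref{swj2} does not hold with a constant
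independent of $\kappa$.
\end{itemize}
\end{proposition}

\noindent\textbf{Remark 3.} The assumption and the restriction on $A_+/A_-$ are
used only to show that
\begin{equation}\label{weak}
\rho\{P(\Omega)-P(\Omega+\Delta)\}\le\lambda_+\sqrt{J/\kappa}\,\|\bX\Delta\|
\qquad\text{for all }\Delta\in V.
\end{equation}
So \eqref{risk} and \eqref{size} hold for all $A_1,A_2\ge6$ under \eqref{weak}
alone. For $A_1=A_2$ this includes the weaker condition
$\rho(\Nin-\Nout)(\Delta)\le K\sqrt J\,\|\bX\Delta\|$ used in the appendix of
SWJ, with $\kappa=K^{-2}$. Our argument does rely on the Gaussian noise assumed
in their theorem; it does not give the sub-Gaussian extension that they mention
in a remark.

\medskip
The only property of $\bX$ used in the proof is that $\phi_{jk}$ and $\phi_{kj}$
multiply the same column. Column scaling preserves this, so we also obtain the
counterpart of Theorem~2$'$ in SWJ.

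\medskip
\noindent\textbf{Theorem 1$'$.} \emph{Theorem~\ref{thm} holds for the Type-B
estimator when $\cA$ is imposed on the scaled design.}

\appendix
\section{Proof of Theorem \ref{thm}}\label{app:proof}

We use two standard facts about a Lipschitz map $f:\R^n\to\R^n$.
\begin{itemize}
\item[(F1)] The derivative $Df$ exists almost everywhere, and it vanishes almost
everywhere on $\{f=0\}$ \citep[Section~3.1]{EG}.
\item[(F2)] $\E\langle\eps,f(\mu+\eps)\rangle=\sigma^2\,\E\tr Df(\mu+\eps)$, which
is Gaussian integration by parts \citep{Stein}.
\end{itemize}

Dividing $\bX$ by $\rho$ and multiplying all coefficients by $\rho$ changes
neither fitted values, supports nor the assumption. So let $\rho=1$, and denote
the columns of $\bX$ by $z_1,\ldots,z_d$. Put $\hat\mu=\bX\hat\Omega$ and
$R=\E\|\hat\mu-\mu\|^2$. Compare $\hat\Omega$ with
$\hat\Omega+t(\Omega'-\hat\Omega)$ in \eqref{gresh}, use the convexity of $P$,
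and let $t\downarrow0$. This gives
\begin{equation}\label{opt}
P(\hat\Omega)-P(\Omega')\le\langle y-\hat\mu,\bX(\hat\Omega-\Omega')\rangle
\qquad\text{for all }\Omega'\in V.
\end{equation}
Adding the two instances of \eqref{opt} that compare solutions for data $y$ and
$y'$ gives $\|\hat\mu-\hat\mu'\|^2\le\langle y-y',\hat\mu-\hat\mu'\rangle$. Hence
$\hat\mu$ is a well-defined $1$-Lipschitz function of $y$, and $R<\infty$.

\begin{lemma}\label{l1}
$R\le B+2\,\E\langle\eps,\hat\mu\rangle$, where
$B=M(\Omega-\Omega^*)+\lambda_+^2J/\kappa$.
\end{lemma}

\begin{lemma}\label{l2}
$\E\langle\eps,\hat\mu\rangle\le\sigma^2\,\E\hat J$.
\end{lemma}

\begin{lemma}\label{l3}
$\E\hat J\le8R/\lambda_-^2+1/L$.
\end{lemma}

Since $\lambda_-^2\ge36\sigma^2L$, the lemmas give
$R\le B+R/(2L)+2\sigma^2/L$. As $L\ge1$, we have
$(1-1/(2L))^{-1}\le1+1/L\le2$, and \eqref{risk} follows. In particular
$R\le2B+4\sigma^2$, and inserting this into Lemma~\ref{l3} gives
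\eqref{size}.\qed

\paragraph*{Proof of Lemma \ref{l1}}
For $\Delta\in V$, the triangle inequality gives
\[
P(\Omega)-P(\Omega+\Delta)\le\lambda_+\Nin(\Delta)-\lambda_-\Nout(\Delta).
\]
Outside the cone the right side is at most zero, because
$\lambda_+\le(1+\vartheta)\lambda_-$. Inside the cone, Cauchy--Schwarz and $\cA$
give $\Nin(\Delta)\le\sqrt{J/\kappa}\,\|\bX\Delta\|$. This proves \eqref{weak}.
Now take $\Delta=\hat\Omega-\Omega$. By \eqref{opt} with $\Omega'=\Omega$, and
then \eqref{weak},
\begin{align*}
\|\hat\mu-\mu\|^2-M(\Omega-\Omega^*)
&=2\langle\hat\mu-\mu,\bX\Delta\rangle-\|\bX\Delta\|^2\\
&\le2\langle\eps,\bX\Delta\rangle
 +2\lambda_+\sqrt{J/\kappa}\,\|\bX\Delta\|-\|\bX\Delta\|^2\\
&\le2\langle\eps,\bX\Delta\rangle+\lambda_+^2J/\kappa.
\end{align*}
Take expectations, noting that $\E\langle\eps,\bX\Omega\rangle=0$.\qed

\paragraph*{Proof of Lemma \ref{l2}}
For $S\subset\{1,\ldots,d\}$, let $H_S$ be the orthogonal projection onto the
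span of $\{z_i:i\in S\}$. Apply (F1) to the finitely many maps $(I-H_S)\hat\mu$.
It shows that, for almost every $y$, we have $D\hat\mu=H_SD\hat\mu$ for every $S$
such that $\hat\mu=H_S\hat\mu$. The support of $\hat\Omega$ is such a set, so
$D\hat\mu$ has rank at most $\hat J$. Its spectral norm is at most $1$, so
$\tr D\hat\mu\le\hat J$. Now use (F2).\qed

\paragraph*{Proof of Lemma \ref{l3}}
Let $T$ index the nonzero entries $\hat\phi_{jk}$, together with those nonzero
$\hat b_j$ that are the only nonzero entry of $\hat\Omega_j$. Every nonzero
column of $\hat\Omega$ meets $T$, so $\hat J_e+\hat J_G\le2|T|$.

Fix $i\in T$, and let $\omega\ne0$ be the corresponding entry. Form
$\Omega'\in V$ by setting this entry to zero, along with its mirror image if it
is an off-diagonal entry of $\hat\Phi$. Let $m\in\{1,2\}$ be the number of
entries deleted. The fit changes by $m\omega z_i$. No part of $P$ increases, and
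$P$ drops by at least $m\lambda_-|\omega|$: through the $\ell_1$ term for an
interaction, and through the group term for a lone main effect. Thus \eqref{opt}
gives $|\langle z_i,y-\hat\mu\rangle|\ge\lambda_-$, and therefore
\[
|\langle z_i,\mu-\hat\mu\rangle|\ge\lambda_-/2\qquad\text{or}\qquad
|\langle z_i,\eps\rangle|\ge\lambda_-/2 .
\]
Since $\|\bX\|=1$, at most $4\|\hat\mu-\mu\|^2/\lambda_-^2$ indices satisfy the
first inequality. Since $\|z_i\|\le1$, each index satisfies the second with
probability at most $2\exp\{-\lambda_-^2/(8\sigma^2)\}\le2(ep)^{-4}$. Hence
$\E\hat J\le8R/\lambda_-^2+4d(ep)^{-4}$, and $4d(ep)^{-4}\le1/p\le1/L$.\qed

\section{Proof of Proposition \ref{prop}}\label{app:counter}

Here we do not rescale, so the left side of \eqref{opt} carries a factor $\rho$.
We identify an element of $V$ with the quadratic polynomial that it defines in
variables $\xi_1,\ldots,\xi_p$.

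\paragraph*{A lower bound}
We use a form of the large signal bias of \citet{Bellec}. If $\bX$ is injective
on $V$, $U\neq W$ lie in $V$, and $\Omega^*=tU$, then
\begin{equation}\label{lsb}
\liminf_{t\to\infty}R^{1/2}\ \ge\ \frac{\rho\{P(U)-P(W)\}}{\|\bX(U-W)\|}.
\end{equation}
Indeed, with $\Delta=\hat\Omega-\Omega^*$, \eqref{opt} gives
$\|\bX\Delta\|^2\le\|\eps\|\|\bX\Delta\|+\rho P(\Delta)$. So $\Delta$ stays
bounded for each fixed $\eps$, and $\hat\Omega/t\to U$. Taking
$\Omega'=\hat\Omega-t(U-W)$ in \eqref{opt} gives
\[
\rho\{P(\hat\Omega/t)-P(\hat\Omega/t-U+W)\}\le\langle y-\hat\mu,\bX(U-W)\rangle.
\]
The left side is bounded in absolute value by $\rho P(U-W)$ and tends to
$\rho\{P(U)-P(W)\}$. The right side has mean at most $R^{1/2}\|\bX(U-W)\|$.
Dominated convergence gives \eqref{lsb}.

\paragraph*{Parts (a) and (b)}
Let $p=2$. In each case we find $U,W$ with $P(U)>P(W)$, a reference with the same
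mean as $tU$, and four design rows, such that $Q=U-W$ lies outside the cone and
spans the kernel of the design on $V$. By compactness, $\cA$ then holds for some
$\kappa>0$. Append the row $(\eta,0)$, where $0<\eta\le1$. Then $\rho$ stays
between two positive constants, and $\cA$ holds with a $\kappa>0$ independent of
$\eta$. In both cases $0<\|\bX Q\|\le\eta$, so $\bX$ is injective on $V$. The
bound \eqref{lsb} tends to infinity as $\eta\to0$, while the right side of
\eqref{swj1} stays fixed.

For (a), choose $c$ with $2(1+\vartheta)<c<1+A_1/A_2$. Take $U=\xi_1^2$,
$W=c\,\xi_2$, the reference $tU$, and the rows $(k,k^2/c)$ for $k=1,\ldots,4$. On
the parabola $\xi_2=\xi_1^2/c$, an element of $V$ is a polynomial in $\xi_1$ of
degree at most four with no constant term. So the kernel is spanned by $Q$. Also
$\Nin(Q)=2$, $\Nout(Q)=c$ and $P(U)-P(W)=\lambda_1+\lambda_2-c\lambda_2>0$. If
$\vartheta=0$ and $A_1<A_2$, choose $1+A_1/A_2<c<2$ instead and exchange $U$
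and $W$.

For (b), take $U=2\xi_1\xi_2$, $W=\xi_1$, and the rows $(0,1)$, $(0,2)$,
$(1,\frac12)$, $(2,\frac12)$. In the kernel, the first two rows force
$b_2=\phi_{22}=0$, and the last two force $\phi_{11}=0$ and $b_1=-\phi_{12}$. So
the kernel is spanned by $Q$. Let the reference have the single nonzero entry
$\phi_{12}=2t$. Then $\Nin(Q)=2<1+\sqrt2=\Nout(Q)$ and
$P(U)-P(W)=3\lambda_1>0$.

\paragraph*{Part (c)}
Let $p=m+1$, $a=1/(2m)$, $X=[a\mathbf 1,I_m]$ and $\Omega=\Omega^*=t\xi_1$. Then
$J=1$, and the right side of \eqref{swj2} is at most $2$. For any element of $V$,
put $s=|b_1|+|\phi_{11}|+2\sum_{j>1}|\phi_{1j}|$. Deleting all terms that involve
$\xi_1$ lowers $P$ by at least $\lambda_1s$ and moves each fitted value by at
most $as$. Restoring the fit through $b_2,\ldots,b_p$ raises $P$ by at most
$ma\lambda_1s=\lambda_1s/2$. So $s=0$ at every solution. If moreover
$\hat\Omega_{i+1}=0$, then $\hat\mu_i=0$, and optimality in $b_{i+1}$ requires
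$|y_i|\le\rho\lambda_1$. Since $y_i=at+\eps_i$, we can fix $t$ so large that,
with probability at least $1/2$, every solution has $\hat J_G\ge m$.

It remains to make $\kappa$ positive. Append the rows of $\eta X'$, where $X'$ is
a fixed design whose quadratic expansion is injective on $V$. For each $\eta>0$,
$\cA$ holds with some $\kappa>0$. For fixed noise, as $\eta\to0$ the criterion
converges locally uniformly to the previous one plus a constant. Its minimizers
stay bounded, so their limit points solve the previous problem. Since $J_G$ is a
lower semicontinuous function of the coefficients, Fatou's lemma gives
$\liminf_{\eta\to0}\E\hat J_G\ge m/2$, and $m$ is arbitrary.\qed

\end{document}
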